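\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Isothermal Nozzle Flow]{Time-Independent Bounds for Isothermal Gas Flow in Nozzles of Large Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the isothermal Euler equations in a nozzle of cross-section $A(x)$, with large data and vacuum. Cao, Huang and Yuan constructed entropy solutions bounded independently of time when $|A'/A|$ has a majorant of $L^1$ norm at most $\frac12$. We remove the smallness condition for every integrable majorant that decreases with $|x|$. If its $L^1$ norm is $V$, then the supremum of $|u|+\ln\rho$ never exceeds its initial value by more than $C(1+V)\ln(2+V)$. This is optimal up to the logarithm. A bound independent of time also holds for nozzles with unbounded open ends, where $\ln A$ has infinite variation. The proofs use barriers built from the mass that has passed through a cross-section.
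\end{abstract}
\maketitle

\noindent{\bf 2020 AMS Classification}: 35L65, 35Q31, 35B45, 76N15.

\section{Introduction}

An isothermal gas moving through a nozzle of cross-sectional area $A(x)>0$ obeys
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_t+m_x=a(x)m,\\
&m_t+\Big(\frac{m^2}{\rho}+\rho\Big)_x=a(x)\frac{m^2}{\rho},
\end{aligned}\right.\qquad x\in\R,\ t>0,
\end{equation}
where $\rho$ is the density, $m=\rho u$ is the momentum and $a=-A'/A$. Throughout, $A$ is locally Lipschitz and $a\in L^\infty(\R)$. At the vacuum we set $m=u=0$ and $\ln\rho=-\infty$. We prescribe
\begin{equation}\label{data}
(\rho,m)|_{t=0}=(\rho_0,\rho_0u_0)
\end{equation}
and ask whether large bounded data produce a solution that stays bounded as $t\to\infty$.

For constant $A$, entropy solutions containing vacuum were constructed by Huang and Wang \cite{HW}; see also LeFloch and Shelukhin \cite{LS}. For nozzles, Liu \cite{Liu} treated data of small variation away from the sonic state. Tsuge \cite{T1} obtained bounded isentropic flows with large data from invariant regions depending on $x$, under a restriction on the size of $a$ in $L^1$. The isentropic problem is studied further in \cite{LCJKY,QWX}, and in an $L^p$ framework in \cite{CS}. Isothermal flows with source terms are considered in \cite{Lu,WLR}.

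The closest earlier work is that of Cao, Huang and Yuan \cite{CHY}. Their Theorem 1.2 gives a solution of \eqref{euler} with $|u|+\ln\rho$ bounded above independently of time, provided that $|a|$ has a $C^{1,1}$ majorant of $L^1$ norm at most $\frac12$. This confines the ratio of any two cross-sections to at most $e^{1/2}$. To our knowledge, every such bound for an isothermal nozzle of general shape has required a smallness condition. Our purpose is to remove it.

We call $a_0$ a \emph{monotone majorant} if it is bounded, nonnegative, even and nonincreasing on $[0,\infty)$, and
\[
V:=\|a_0\|_{L^1(\R)}<\infty .
\]
No restriction is placed on the size of $V$. Solutions are defined with the entropies of \cite{HW}. Put $n=A\rho$, $J=Am$, $\Pi_T=\R\times[0,T]$, and
\begin{equation}\label{eta}
\eta_\xi=n^pe^{p\xi u},\qquad q_\xi=(u+\xi)\eta_\xi,\qquad p=\frac1{1-\xi^2},\qquad -1<\xi<1 .
\end{equation}

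\begin{definition}\label{def}
A weak solution of \eqref{euler}--\eqref{data} is an \emph{entropy solution} if for each $T$ there is $C_T\ge0$ with $|u|+\ln n\le C_T$ a.e. in $\Pi_T$, and
\begin{equation}\label{ent}
\int_0^\infty\!\!\int_\R\big(\eta_\xi\varphi_t+q_\xi\varphi_x-p\xi a\eta_\xi\varphi\big)\,dx\,dt+\int_\R(\eta_\xi\varphi)|_{t=0}\,dx\ge0
\end{equation}
for all $\xi\in(-1,1)$ and all $0\le\varphi\in C^1_c(\R\times[0,\infty))$.
\end{definition}

The main results are the following two theorems.

\begin{theorem}[finite variation]\label{thm1}
Let $|a|\le a_0$ for a monotone majorant $a_0$, and let $|u_0|+\ln\rho_0\le M$. Then \eqref{euler}--\eqref{data} has an entropy solution, and every entropy solution satisfies
\begin{equation}\label{main}
|u|+\ln\rho\le M+C_*(1+V)\ln(2+V)\quad\text{a.e. in }\R\times\R^+,
\end{equation}
where $C_*$ is an absolute constant. If $a_0$ is a multiple of the indicator function of an interval, the factor $\ln(2+V)$ can be omitted.
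\end{theorem}

\begin{theorem}[open ends]\label{thm2}
Let $\sgn(x)\,a(x)\le a_0(x)$ for a monotone majorant $a_0$, and let
\begin{equation}\label{datan}
|u_0|+\ln(A\rho_0)\le M .
\end{equation}
Then \eqref{euler}--\eqref{data} has an entropy solution, and every entropy solution satisfies
\[
|u|+\ln(A(0)\rho)\le M+C,\qquad \ln(A\rho)-u\sgn x\le M+C
\]
a.e. in $\R\times\R^+$, where $C$ depends only on $a_0$ and $\|a\|_{L^\infty}$.
\end{theorem}

We complement them with a lower bound, and with a result that needs no monotone majorant.

\begin{theorem}[lower bound]\label{thm3}
For every nozzle and every $c<\sup\ln A-\inf\ln A$, there are compactly supported data with $|u_0|+\ln\rho_0\le0$ for which every entropy solution satisfies $|u|+\ln\rho>c$ on a set of positive measure.
\end{theorem}

\begin{theorem}[integrable $a$]\label{thm4}
Let $a\in L^1\cap L^\infty$ and assume \eqref{datan}. Then an entropy solution exists, and every entropy solution has the following properties.
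\begin{enumerate}
\item[(i)] If $\|a\|_{L^1}<2$, then $|u|+\ln(A\rho)\le M+14$ a.e.
\item[(ii)] If $\mathfrak m=\int A\rho_0\,dx<\infty$, then a.e.
\[
|u|+\ln(A\rho)\le\ln\big(e^M+\mathfrak m\|a\|_{L^\infty}\big)+\|a\|_{L^1}+1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The data in Theorem \ref{thm1} are those of \cite[Theorem 1.2]{CHY}. The hypothesis on the nozzle concerns only its behavior at infinity. It holds, for example, if $|a|\le C|x|^{-1}(\ln|x|)^{-2}$ for large $|x|$, whatever the number and depth of the throats and chambers. Theorem \ref{thm2} restricts only the narrowing of the nozzle away from the origin. It covers every nozzle that widens outward beyond some bounded set, such as $A=1+x^2$. Theorem \ref{thm4}(i) contains the bound of \cite[Theorem 1.2]{CHY}, with $\frac12$ raised to any number below $2$.
\end{remark}

\begin{remark}
Theorem \ref{thm3} with $a=a_0$ shows that the last term of \eqref{main} cannot be less than $V$. So \eqref{main} is optimal up to the logarithm, and of optimal order for indicator majorants. If a bounded, even $a_0\ge0$, nonincreasing on $[0,\infty)$, is not integrable, the same choice shows that no bound of the form $M+C$ holds. Two questions are left open: whether the logarithm can always be removed, and whether a bound independent of time holds for all $a\in L^1\cap L^\infty$ and all bounded data of infinite mass.
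\end{remark}

The difficulty is resonance. A Riemann invariant changes at the rate $\mp a$ along its characteristic, and at a sonic point the characteristic can stand still. Our starting point is that such a characteristic is crossed by a mass flux exponentially large in the value of the invariant. We therefore use a barrier that depends on the mass sent through a cross-section in excess of a fixed rate. Sonic outflow carries $e^2$ times the largest inflow compatible with the same invariant, and this gap bounds the excess by the mass stored near the origin. The momentum equation bounds the stored mass in turn. An iteration over $O(1+V)$ pairs of intervals completes the estimate.

Some ingredients are borrowed. Barriers depending on $x$ appear in \cite{T1,CHY}. Barriers containing integrals of the mass and energy were used by Tsuge \cite{T2} in a bounded interval. Deriving a maximum principle from entropy inequalities is classical; see \cite{LPT}. The excess mass is the Skorokhod reflection familiar from queueing theory.

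Section \ref{pre} collects the basic formulas and tools, and Section \ref{exist} proves existence. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{bound}, and Theorems \ref{thm3} and \ref{thm4} in Section \ref{rest}. The appendix contains the proof of the maximum principle.

\section{Preliminary and Formulation}\label{pre}

In the variables $(n,J)$, the system \eqref{euler} reads
\begin{equation}\label{nJ}
n_t+J_x=0,\qquad J_t+P_x=-an,\qquad P=n(1+u^2).
\end{equation}
We write the Riemann invariants and the characteristic derivatives as
\[
w^\pm=\ln n\pm u,\qquad D_\pm=\partial_t+(u\pm1)\partial_x .
\]
Smooth solutions satisfy $D_\pm w^\pm=\mp a$. The set
\[
\Sigma_k=\{w^+\le k,\ w^-\le k\}=\{(n,J):|J|\le n(k-\ln n)\}
\]
is compact and convex. The functions $P,\eta_\xi,q_\xi$ are continuous on it, vacuum included. Adding \eqref{ent} for $\pm\xi$, subtracting twice the mass equation, dividing by $2\xi^2$ and letting $\xi\to0$ gives the mechanical energy inequality. Thus Definition \ref{def} is more restrictive than the definition in \cite{CHY}.

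Multiplying $(n,J)$ by a positive constant preserves entropy solutions. So does the reflection $x\mapsto-x$, $u\mapsto-u$, $a(x)\mapsto-a(-x)$, which exchanges $w^+$ and $w^-$. Under \eqref{datan} we may therefore normalize
\begin{equation}\label{norm}
w^\pm|_{t=0}\le0,\qquad\text{so that } n_0\le1 .
\end{equation}

Maximizing $n(\sigma+k-\ln n)$ over $n$ shows that
\begin{equation}\label{leg}
w^\mp\le k\quad\Longrightarrow\quad \sigma n\mp J\le e^{k+\sigma-1}\quad\text{for all }\sigma\in\R .
\end{equation}
By conservation of mass there is a Lipschitz function $y$ on $\Pi_T$ with
\[
y_x=n,\qquad y_t=-J,\qquad y_x(\cdot,0)=n_0 .
\]

The following lemma is proved in the appendix. Its barrier may depend on the solution.

\begin{lemma}[Maximum principle]\label{max}
Consider an entropy solution and fix one of the two signs. Let $\phi$ be Lipschitz and bounded below on $\Pi_T$. Suppose that $w^\pm\le\phi$ at $t=0$ and that
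\[
D_\pm\phi\ge\mp a\quad\text{a.e. on }\{w^\pm>\phi\}.
\]
Then $w^\pm\le\phi$ a.e. in $\Pi_T$.
\end{lemma}

We also use the compactness theorem of Huang and Wang \cite{HW}; see \cite[Theorem 5.1]{CHY}.

\begin{theorem}\label{HW}
Suppose that $0<n^\eps\le C$ and $|J^\eps|\le n^\eps(C+|\ln n^\eps|)$ on $\Pi_T$. Suppose also that, for each $\xi\in(-1,1)$, the family $\partial_t\eta_\xi(n^\eps,J^\eps)+\partial_xq_\xi(n^\eps,J^\eps)$ is precompact in $H^{-1}_{loc}$. Then a subsequence of $(n^\eps,J^\eps)$ converges in $L^1_{loc}$.
\end{theorem}

\section{Global Existence}\label{exist}

\begin{theorem}\label{thmex}
If $a\in L^\infty$ and \eqref{datan} holds, then an entropy solution exists.
\end{theorem}

The method is that of \cite{Lu,CHY}. We give the details because we need \eqref{ent} for every $\xi$.

\subsection{Construction of approximate solutions}
Assume \eqref{norm}. Let $j^\eps$ be a standard mollifier, $0<\eps<1$, $\delta=\eps^4$ and $a^\eps=a*j^\eps$. Consider
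\begin{equation}\label{visc}
\left\{\begin{aligned}
&n_t+(J-\delta u)_x=\eps n_{xx},\\
&J_t+\big(P-\tfrac\delta2u^2-\delta\ln n\big)_x=\eps J_{xx}-a^\eps n,
\end{aligned}\right.
\end{equation}
with data $\big((1-\delta)(n_0,J_0)+(\delta,0)\big)*j^\eps$. These data lie in $\Sigma_0\cap\{n\ge\delta\}$ by convexity. With $v=\ln n$, a smooth solution satisfies
\begin{gather*}
(n-\delta)_t+\big(u(n-\delta)\big)_x=\eps(n-\delta)_{xx},\\
w^\pm_t+\Big(u\pm\frac{n-\delta}n-2\eps v_x\Big)w^\pm_x=\eps w^\pm_{xx}-\eps v_x^2\mp a^\eps .
\end{gather*}
The parabolic maximum principle gives $n\ge\delta$ and $w^\pm\le\|a\|_{L^\infty}t$. On each $\Pi_T$ the solution thus stays in a compact set where the fluxes are smooth. The local smooth solution therefore continues for all time.

\subsection{Convergence of approximate solutions}
Here $C$ may depend on $T$ and $\xi$, but not on $\eps$.

\textbf{Step 1. $H^{-1}_{loc}$ compactness.} For $\xi\ne0$ and $\eta=\eta_\xi$, a computation gives
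\[
\eta_t+(q_\xi)_x=\eps\eta_{xx}-\eps\mathcal D-p\xi a^\eps\eta+\mathcal R,
\]
where
\[
\mathcal D=p^2\xi^2\eta\,(v_x^2+2\xi v_xu_x+u_x^2)\ge C^{-1}\eta\,(v_x^2+u_x^2),\qquad
\mathcal R=\frac{p\delta\eta}{n}(u_x+\xi v_x).
\]
Since $\eta\le Cn^{1/(1+|\xi|)}\le C\sqrt n$ and $n\ge\delta$,
\begin{equation}\label{R}
|\mathcal R|\le\frac\eps2\mathcal D+\frac{C\delta^2\eta}{\eps n^2}\le\frac\eps2\mathcal D+C\eps .
\end{equation}
Testing with a cutoff shows that $\eps\mathcal D$, and hence $\mathcal R$, is bounded in $L^1_{loc}(\Pi_T)$. As $\eta_x^2\le C\mathcal D$, we have $\eps\eta_x\to0$ in $L^2_{loc}$. So $\eta_t+(q_\xi)_x$ is the sum of a family tending to zero in $H^{-1}_{loc}$ and a family bounded in $L^1_{loc}$. It is also bounded in $W^{-1,\infty}$. By Murat's lemma \cite{Mu} it is precompact in $H^{-1}_{loc}$.

For $\xi=0$ we have $n_t+J_x=(\eps n_x+\delta u)_x$. This tends to zero in $H^{-1}_{loc}$, because $n_x^2\le C(\eta_{1/2}+\eta_{-1/2})v_x^2$ and $|u|\le C+|\ln\delta|$.

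\textbf{Step 2. Passage to the limit.} Theorem \ref{HW} and a diagonal argument give a subsequence converging a.e. in $\R\times\R^+$. The quantities $\delta u$, $\delta u^2$ and $\delta\ln n$ tend to zero uniformly on $\Pi_T$. Hence the limit solves \eqref{nJ} with the given data, and takes values in $\Sigma_{\|a\|_{L^\infty}T}$ on $\Pi_T$. By \eqref{R} we have $-\eps\mathcal D+\mathcal R\le C\eps$, which yields \eqref{ent}. This proves Theorem \ref{thmex}.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{bound}

Assume that $\sgn(x)a\le a_0$, a condition invariant under reflection. Fix $T$ and an entropy solution satisfying \eqref{norm}. All statements refer to $\Pi_T$, and $C$ denotes absolute constants.

For $r\ge0$, let $\kappa(r)$ be the least nonnegative number such that
\[
w^-\le\kappa(r)\ \text{ a.e. in }\{x>r\},\qquad w^+\le\kappa(r)\ \text{ a.e. in }\{x<-r\}.
\]
We call these two invariants \emph{incoming}. The function $\kappa$ is finite and nonincreasing. Put $\kappa(\infty)=0$ and $H=\kappa(0)$. Define also
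\[
\mu_r(t)=y(r,t)-y(-r,t),\qquad G(r)=\max_{0\le t\le T}\mu_r(t),\qquad \Omega(r)=\int_{-r}^r|a|\,dx .
\]
Thus $\mu_r$ is the mass in $[-r,r]$.

\subsection{Outgoing invariants}
The first lemma reduces the problem to a bound on $H$.

\begin{lemma}\label{out}
Almost everywhere,
\[
w^\pm\le H+2\sqrt{\Omega(|x|)},\qquad |u|+\ln(A(0)\rho)\le H+V/2 .
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $x>0$, where $w^-\le H$. Let $f$ be Lipschitz, nondecreasing and zero for $x\le0$. On $\{w^+>H+f\}$ we have $x>0$ and $2u=w^+-w^->f$. So Lemma \ref{max} gives $w^+\le H+f$ whenever $(1+f/2)f'\ge-a$ for $x>0$. Two such functions are
\[
f=2\Big(1+\int_0^x|a|\Big)^{1/2}-2,\qquad f=\int_0^x(a_0-a)=\int_0^xa_0+\ln\frac{A(x)}{A(0)} .
\]
They give the two estimates.
\end{proof}

\subsection{A nonlocal barrier for the incoming invariants}
In this subsection and the next, $r,r',\lambda$ satisfy
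\begin{equation}\label{hyp}
0\le r<r'\le\infty,\qquad \int_r^{r'}a_0\le\frac1{16},\qquad \ln\lambda\ge\kappa(r')+\frac12 .
\end{equation}
Define
\[
Z(x,t)=y(x,t)+\lambda(x-r+t)-\max_{0\le s\le t}\big(y(r,s)+\lambda s\big),\qquad Q_+(t)=-Z(r,t).
\]
Then $Q_+\ge0$. It is the largest amount by which the mass sent to the right through $x=r$, during an interval $[s,t]$, exceeds $\lambda(t-s)$. The function $Z$ is Lipschitz, and
\begin{equation}\label{Z}
Z_x=n+\lambda,\qquad Z_t\le\lambda-J .
\end{equation}
In particular $\{Z>0\}\subset\{x>r\}$.

\begin{lemma}\label{half}
We have $w^-\le\ln\lambda$ a.e. on $\{Z>0\}$, and $Z\le4\lambda(x-r)$ for $x\ge r$.
\end{lemma}

\begin{proof}
We shall prove both claims under the extra assumption
\begin{equation}\label{boot}
w^-\le\ln(2\lambda)\quad\text{a.e. on }\{Z>0\}.
\end{equation}
This suffices. Indeed, \eqref{boot} holds for large $\lambda$, because $w^-\le C_T$. Also, $Z$ is nondecreasing in $\lambda$ for $x\ge r$, so the lemma for $2\lambda$ implies \eqref{boot} for $\lambda$. We may then use downward induction along $2^j\lambda$.

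\textbf{Step 1. Bound on $Z$.} By \eqref{Z}, \eqref{boot} and \eqref{leg} with $\sigma=1$,
\[
Z_t+Z_x\le n-J+2\lambda\le4\lambda\quad\text{a.e. on }\{Z>0\}.
\]
Hence $\max\{Z,0\}-4\lambda(x-r)$ is nonincreasing in time along the lines $x-t=\text{const}$. It vanishes on $x=r$. It is nonpositive for $t=0$, $x\ge r$, because $n_0\le1\le\lambda$. This proves the second claim.

\textbf{Step 2. The barrier.} Let $k=\ln\lambda-\frac12\ge\kappa(r')$ and $b=a_0\mathbf 1_{(r,r')}$. For $\eps>0$ put
\[
\phi=F(Z),\qquad F(z)=k+8\int_{r+z_+/(4\lambda)}^\infty b(s)\,ds+C_T\Big(1-\frac z\eps\Big)_+ .
\]
Then $\phi\ge k\ge0$, so $w^-\le\phi$ at $t=0$. At almost every point of $\{w^->\phi\}$ we have $Z>0$, since $w^-\le C_T$. We also have $x<r'$, since $w^->\kappa(r')$. At such a point
\[
n=e^{w^-+u}\ge\lambda e^{u-1/2}\ge\lambda\big(u+\tfrac12\big),
\]
and \eqref{Z} gives
\[
D_-Z\le\lambda-J+(u-1)(n+\lambda)=\lambda u-n\le-\lambda/2 .
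\]
The chain rule holds a.e. because $Z_x\ge\lambda$. By Step 1, $r<r+Z/(4\lambda)\le x<r'$. Since $F'(z)\le-\frac2\lambda b(r+\frac z{4\lambda})$ for $z>0$, we obtain
\[
D_-\phi\ge a_0\Big(r+\frac Z{4\lambda}\Big)\ge a_0(x)\ge a(x).
\]
Lemma \ref{max} yields $w^-\le\phi$. On $\{Z\ge\eps\}$ we have $\phi\le k+\frac8{16}=\ln\lambda$. Letting $\eps\to0$ proves the first claim.
\end{proof}

\subsection{The mass near the origin}
Let $Q_-$ be the function $Q_+$ of the reflected solution, whose potential is $-y(-x,t)$. Set
\[
W=\mu_r+Q_++Q_-,\qquad E=\{t:\ Q_+(t)=Q_-(t)=0\}.
\]

\begin{lemma}\label{mass}
For a.e. $t$,
\begin{equation}\label{W}
W'\le\frac\lambda2\,(3\cdot\mathbf 1_E-1).
\end{equation}
Moreover $\max W=G(r)$, and
\begin{gather}
\kappa\big(r+G(r)/\lambda\big)\le\ln\lambda,\label{kap}\\
G(x)\le G(r)+6\lambda(x-r)\quad\text{for }x\ge r.\label{Gx}
\end{gather}
\end{lemma}

\begin{proof}
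Write $W=W_++W_-$, where
\[
W_+(t)=y(r,t)+Q_+(t)=\max_{0\le s\le t}\big(y(r,s)+\lambda s\big)-\lambda t
\]
and $W_-$ is its reflected counterpart. Where $Q_+>0$, the maximum is locally constant, so $W_+'=-\lambda$.

On $E_+=\{Q_+=0\}$ we have $W_+'=y_t(r,\cdot)$ a.e. For $t\in E_+$, the function $Z(\cdot,t)$ is positive on $(r,\infty)$. Lemma \ref{half} and \eqref{leg} with $\sigma=0$ then give $y_t=-J\le\lambda/e$ a.e. on $(r,\infty)\times E_+$. Since $y$ is Lipschitz, $y_t(x,\cdot)\rightharpoonup y_t(r,\cdot)$ weakly-$*$ as $x\to r$. Hence $W_+'\le\lambda/e$ a.e. on $E_+$.

The same holds for $W_-$. Thus $W'\le2\lambda/e$ on $E$ and $W'\le-\lambda(1-1/e)$ off $E$, which implies \eqref{W}.

We have $W=\mu_r\le G(r)$ on $E$, and $0\in E$. So $W$ decreases wherever it exceeds $G(r)$, and hence never does so. As $W\ge\mu_r$, it follows that $\max W=G(r)$.

Finally, for $x\ge r$,
\[
Z(x,t)=y(x,t)-y(r,t)+\lambda(x-r)-Q_+(t).
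\]
This is positive when $x>r+G(r)/\lambda$, and Lemma \ref{half} gives \eqref{kap}. The second claim of that lemma gives $y(x,t)-y(r,t)\le Q_+(t)+3\lambda(x-r)$. Adding the reflected inequality proves \eqref{Gx}.
\end{proof}

Next we show that a large mass cannot accumulate, because its pressure would drive it out. Put
\[
h(r)=\int_0^r\exp\Big(\int_s^ra_0\Big)ds\ge r,\qquad
\Theta(r)=\min\big\{\|a\|_{L^1}^{1/2},\ \|a\|_{L^\infty}h(r)\big\},
\]
where $\|a\|_{L^1}=\infty$ is allowed.

\begin{lemma}\label{leak}
If $r>0$, then $G(r)\le C\lambda h(r)\big(1+H+\Theta(r)\big)$.
\end{lemma}

\begin{proof}
Write $G=G(r)$ and $h=h(r)$. We may assume $G>4\lambda r$.

\textbf{Step 1. A long interval on which the mass is large.} We have $W(0)\le2r<G/2$. Choose $t_2$ with $W(t_2)=G$, and let $t_1$ be the last earlier time with $W(t_1)=G/2$. Put $I=[t_1,t_2]$ and $\tau=t_2-t_1$. Integrating \eqref{W} gives $G\le\lambda(3|E\cap I|-\tau)$. Hence $G\le2\lambda\tau$ and $|E\cap I|\ge\tau/3$. On $E\cap I$ we have $\mu_r=W\ge G/2$. Therefore
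\begin{equation}\label{low}
G\le2\lambda\tau,\qquad \int_I\mu_r\,dt\ge\frac{G\tau}6 .
\end{equation}

\textbf{Step 2. The momentum flux farther out.} Let
\[
R=\min\{r',\,r+G/\lambda\},\qquad K=1+H+2\sqrt{\Omega(R)} .
\]
By \eqref{hyp} and \eqref{kap}, $\kappa(R)\le\ln\lambda$. By Lemma \ref{out} we can choose $0<\eps<G/\lambda$ with $\eps\|a_0\|_{L^\infty}\le1$ such that $w^\pm\le K<K+\ln\lambda$ for $|x|<X:=R+\eps$.

Then $X-r\le2G/\lambda$ and $X\le3G/\lambda$. By \eqref{leg}, $|J|\le Kn+\lambda$ for $|x|<X$. Together with \eqref{Gx}, this gives
\begin{equation}\label{GX}
G(X)\le13G,\qquad \int_{-X}^X|J|\,dx\le19KG .
\end{equation}

For $R<x<X$ we have $n\le\lambda e^u$ and $n\le\lambda e^{K-u}$. There are three cases.
\begin{itemize}
\item If $u\le1$, then $P\le\lambda e^u(1+u^2)\le6\lambda$.
\item If $1<u\le2K$, then $P=(u+1/u)J\le3KJ$.
\item If $u>2K$, then $P\le\lambda e^{-u/2}(1+u^2)\le6\lambda$.
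\end{itemize}
Since $J\ge-\lambda$ by \eqref{leg}, in all cases $P\le3KJ+9K\lambda$. By reflection, $P\le-3KJ+9K\lambda$ for $-X<x<-R$. For a.e. $x\in(R,X)$,
\[
\int_I\big(J(x,t)-J(-x,t)\big)dt=\mu_x(t_1)-\mu_x(t_2)\le13G .
\]
Consequently, by \eqref{low},
\begin{equation}\label{flux}
\int_I\big(P(x,t)+P(-x,t)\big)dt\le39KG+18K\lambda\tau\le CK\lambda\tau .
\end{equation}

\textbf{Step 3. The momentum balance.} Let $\psi$ be the odd Lipschitz function with
\[
\psi(x)=h(x)\ \text{ on }[0,r],\qquad \psi(x)=h(r)\exp\Big(\int_r^xa_0\Big)\ \text{ on }[r,R],
\]
which decreases linearly to zero on $[R,X]$ and vanishes beyond $X$. Then $|\psi|\le2h$, and
\[
\psi'-a_0|\psi|\ \begin{cases}=1,&|x|<r,\\ =0,&r<|x|<R,\\ \ge-4h/\eps,&R<|x|<X.\end{cases}
\]
Since $a\psi\le a_0|\psi|$ and $n\le P$, the second equation of \eqref{nJ} gives
\[
\frac d{dt}\int\psi J\,dx=\int(\psi'P-a\psi n)\,dx\ge\mu_r-\frac{4h}\eps\int_{R<|x|<X}P\,dx .
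\]
We integrate over $I$ and use \eqref{low}--\eqref{flux} to obtain
\[
\frac{G\tau}6\le76hKG+ChK\lambda\tau\le ChK\lambda\tau .
\]
Thus $g=G/(\lambda h)$ satisfies $g\le C(1+H+\sqrt{\Omega(R)})$.

On one hand, $\Omega(R)\le\|a\|_{L^1}$. On the other hand, $R\le h(1+g)$, so $\Omega(R)\le2\|a\|_{L^\infty}h(1+g)$. Young's inequality then gives $g\le C(1+H+\|a\|_{L^\infty}h)$. The two bounds prove the lemma.
\end{proof}

\subsection{Uniform upper bound}
Let $N$ be the least nonnegative integer with $N+1\ge16V$. Define $r_0=0$, $r_{N+1}=\infty$, and $r_1<\dots<r_N$ by $\int_0^{r_i}a_0=i/32$. Then $\int_{r_N}^\infty a_0\le1/32$. Put
\[
\kappa_i=\kappa(r_i),\qquad h_i=h(r_i),\qquad d_i=r_i-r_{i-1}.
\]
The lengths $d_i$ are nondecreasing, because $a_0$ is nonincreasing.

\textbf{Step 1. Recursive inequalities.} Apply \eqref{kap} with $(r,r')=(0,r_1)$. Since $G(0)=0$, we get
\begin{equation}\label{r0}
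H\le\kappa_1+\tfrac12 .
\end{equation}
If $N=0$, this gives $H\le\frac12$. Assume from now on that $N\ge1$.

For $1\le i\le N$, apply \eqref{kap} with $(r,r')=(r_{i-1},r_{i+1})$ and with $\lambda$ equal to the right side of
\begin{equation}\label{r1}
e^{\kappa_i}\le\max\big\{e^{\kappa_{i+1}+1/2},\ G(r_{i-1})/d_i\big\}.
\end{equation}
This proves \eqref{r1}, because $r_{i-1}+G(r_{i-1})/\lambda\le r_i$.

Lemma \ref{leak} with $(r,r')=(r_i,r_{i+1})$ and $\lambda=e^{\kappa_{i+1}+1/2}$ gives
\begin{equation}\label{r2}
G(r_i)\le Lh_ie^{\kappa_{i+1}},\qquad L=C(1+H+\Theta)\ge1,\quad \Theta=\Theta(r_N).
\end{equation}
Finally, the definition of $h$ gives
\begin{equation}\label{r3}
h_i\le e^{1/32}(h_{i-1}+d_i)\le3\max\{h_{i-1},d_i\}.
\end{equation}

\textbf{Step 2. Summation.} Call $i\in\{1,\dots,N\}$ \emph{leading} if $d_i\ge h_{i-1}$, and let $N_*$ be the number of such indices. The index $1$ is leading. Let $i$ be leading, and let $j$ be the next leading index, or $N+1$ if there is none.

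By \eqref{r3}, $h_{j-1}\le3^{j-i}d_i$. So for $i\le l<j$, \eqref{r2} gives
\[
\frac{G(r_{l-1})}{d_l}\le\frac{G(r_{j-1})}{d_i}\le3^{j-i}Le^{\kappa_j}.
\]
Using \eqref{r1} successively for $l=j-1,\dots,i$, we find
\[
\kappa_i\le\kappa_j+\big(\tfrac12+\ln3\big)(j-i)+\ln L .
\]
We sum over the leading indices and use \eqref{r0} and $\kappa_{N+1}=0$. The result is
\[
H\le\tfrac12+2N+N_*\ln\big(C(1+\Theta)(1+H)\big).
\]
Now $H$ is finite, and $N_*\ln(1+H)\le N_*\ln(2N_*)+\frac12(1+H)$. Hence
\begin{equation}\label{H}
H\le CN+CN_*\ln\big(2N_*(1+\Theta)\big),\qquad N_*\le N\le16V .
\end{equation}
The right side does not depend on $T$.

\textbf{Step 3. Conclusion.} In both theorems, existence follows from Theorem \ref{thmex}. Since $\Theta\le\|a\|_{L^\infty}h(r_N)$, the estimate \eqref{H} and Lemma \ref{out} prove Theorem \ref{thm2}.

In Theorem \ref{thm1} we have $\Theta\le\sqrt V$, so $H\le C(1+V)\ln(2+V)$. Also $|\ln A-\ln A(0)|\le V/2$. Thus \eqref{datan} holds with $M+\ln A(0)+V/2$ in place of $M$. Undoing the normalization in Lemma \ref{out} gives $|u|+\ln\rho\le M+H+V$, which proves \eqref{main}.

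If $a_0$ is a multiple of an indicator function, then $d_1=\dots=d_N$, and $h_{i-1}>r_{i-1}\ge d_i$ for $2\le i\le N$. Hence $N_*=1$, and \eqref{H} gives $H\le C(1+V)$. This completes the proof of Theorem \ref{thm1}.

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{rest}

\subsection{The lower bound}
Choose $x_0\ne x_1$ with $\ln(A(x_0)/A(x_1))>c$. By reflection we may assume $x_0<x_1$. For $\sigma,U>0$ put
\[
I=[x_0,x_0+\sigma],\qquad \nu=e^{-U}\min_IA,\qquad n_0=\nu\mathbf 1_I,\qquad u_0=U\mathbf 1_I .
\]
Then $|u_0|+\ln\rho_0\le0$. Lemma \ref{max} with $\phi=\ln\nu\pm U+\|a\|_{L^\infty}t$ gives
\begin{equation}\label{gal}
|u-U|\le\|a\|_{L^\infty}t-\ln(n/\nu).
\end{equation}
Hence $|J-Un|\le\nu$ as long as $\|a\|_{L^\infty}t\le1$. During that time the mass in the moving interval $I+Ut$ is at least $\nu(\sigma-2t)$.

Take $U$ large and $x_1-x_0\le Ut\le x_1-x_0+\sigma$. Then $I+Ut\subset[x_1,x_1+2\sigma]$. So there is a set of such points $(x,t)$, of positive measure, on which $n\ge\nu(1-2t/\sigma)$. On this set \eqref{gal} gives
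\[
u+\ln\rho\ge\ln\frac{\min_IA}{\max_{[x_1,x_1+2\sigma]}A}+2\ln\Big(1-\frac{2t}\sigma\Big)-\|a\|_{L^\infty}t .
\]
The right side exceeds $c$ if we first take $\sigma$ small and then $U$ large. This proves Theorem \ref{thm3}.

\subsection{Integrable coefficients}
Existence follows from Theorem \ref{thmex}. We assume \eqref{norm} and fix $T$.

\textbf{Proof of (i).} Choose $\eps\in(0,1)$ with $2(1-\eps)^2>\|a\|_{L^1}$. Define a nondecreasing Lipschitz function $d$, with $|d|<1-\eps$, by
\[
2\int_0^{d(x)}(1-\eps-|s|)\,ds=\int_{-\infty}^x|a|-\tfrac12\|a\|_{L^1}.
\]
Thus $2(1-\eps-|d|)d'=|a|$. Put
\[
\phi^+=2\int_{-\infty}^xd'\,\mathbf 1_{\{a<0\}},\qquad \phi^-=\phi^+-2d,
\]
so that $|\phi^\pm|\le6$. Let $S$ be the least number with $w^\pm\le\phi^\pm+S$ a.e. in $\Pi_T$ for both signs, and suppose that $S\ge8$.

On $\{w^+>\phi^++S-2\eps\}$ we have $u>d-\eps$, and so $D_+\phi^+\ge-a$. On $\{w^->\phi^-+S-2\eps\}$ we have $u<d+\eps$, and so $D_-\phi^-\ge a$. Lemma \ref{max} gives $w^\pm\le\phi^\pm+S-2\eps$, contradicting the choice of $S$. Hence $w^\pm\le14$.

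\textbf{Proof of (ii).} Normalize $y$ so that $0\le y(\cdot,0)\le\mathfrak m$. By \eqref{leg}, $|y_t|\le\sigma y_x+e^{C_T-\sigma}$. Integrating along lines of speed $\pm\sigma$ and letting $\sigma\to\infty$ shows that $0\le y\le\mathfrak m$ on $\Pi_T$. Put $k=\ln(1+\mathfrak m\|a\|_{L^\infty})$ and
\[
\phi=k+\int_x^\infty|a|+e^{-k}\|a\|_{L^\infty}(\mathfrak m-y).
\]
On $\{w^->\phi\}$ we have $n\ge e^{k+u}\ge e^ku_+$. Since $D_-y=-n$, on this set
\[
D_-\phi=(1-u)|a|+e^{-k}\|a\|_{L^\infty}n\ge|a| .
\]
Lemma \ref{max} gives $w^-\le k+\|a\|_{L^1}+1$, and reflection gives the same bound for $w^+$. This proves Theorem \ref{thm4}.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{max}]
By reflection it suffices to treat $w^+$. Enlarge $C_T$ so that it also bounds the data. Replacing $\phi$ by $\min\{\phi,C_T\}$, we may assume that $\phi$ is bounded. For $0<\xi<1$ put
\[
\alpha=\frac1{2(1-\xi)},\qquad \beta=\frac1{2(1+\xi)}\in\big(\tfrac14,\tfrac12\big).
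\]
Then $\alpha+\beta=p$ and $\alpha-\beta=p\xi$, so that
\[
\mathcal E:=\eta_\xi e^{-\alpha\phi}=e^{\alpha(w^+-\phi)+\beta w^-}.
\]
Let $\omega=e^{-|x|/\alpha}$. Since $\eta_\xi$ and $q_\xi$ are bounded, we may use $\omega e^{-\alpha\phi}$, times a cutoff in $t$, as a test function in \eqref{ent}. For a.e. $t$ this gives
\[
\int\omega\mathcal E(x,t)\,dx\le\int\omega\mathcal E(x,0)\,dx+\int_0^t\!\!\int\omega\,\mathcal E B\,dx\,ds,
\]
where
\[
B=-\alpha(D_+\phi+a)+\beta a+\tfrac12\phi_x+\frac{1+|u|}\alpha .
\]
Below, $C$ and $C_1>0$ are independent of $\alpha$. We claim that $\mathcal EB\le C\mathcal E+C\alpha$. This is clear at the vacuum.

Where $w^+\le\phi$, we use $2|u|\le|w^+-\phi|+|w^-|+C$ and $w^-\le C_T$. They give $(1+|u|)\mathcal E\le C$, and hence $\mathcal EB\le C\alpha$.

Where $w^+>\phi$, the first term of $B$ is nonpositive. Also $|u|\le C+|w^-|$ and $\mathcal E\le e^{C_1\alpha+\beta w^-}$ there. If $w^-\ge-8C_1\alpha$, then $|u|\le C\alpha$. Otherwise $\mathcal E\le e^{w^-/8}$, and so $|u|\mathcal E\le C$. This proves the claim.

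Since $\int\omega\,dx=2\alpha$ and $\mathcal E(\cdot,0)\le C$, Gronwall's inequality gives
\[
\iint_{\Pi_T}\omega\mathcal E\,dx\,dt\le C\alpha^2 .
\]
Suppose that $w^+>\phi$ on a set of positive measure. Then for some $\eps>0$ there is a bounded set of positive measure on which $w^+\ge\phi+\eps$ and $w^-\ge-1/\eps$. The left side is then at least $C^{-1}e^{\alpha\eps}$. This is impossible as $\alpha\to\infty$.
\end{proof}

\end{document}
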